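# On the decomposition of minimal relation modules of finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a finite group $G$ is written as $F/F_0$ with $F$ free of the least possible rank, then the $\mathbb ZG$-lattice $F_0/[F_0,F_0]$ is called a minimal relation module of $G$. The question of when this lattice decomposes goes back to Gruenberg and Roggenkamp. We answer it for all non-abelian finite simple groups: the lattice decomposes if and only if the Gruenberg–Kegel graph of the group is disconnected. The main step is a sharp bound for first cohomology in terms of a self-centralizing cyclic Hall subgroup.

## 1. Introduction

All groups other than free groups are finite, and *simple* means non-abelian simple. The set of prime divisors of $|G|$ is denoted by $\pi(G)$. The *Gruenberg–Kegel graph* $\Gamma(G)$ has vertex set $\pi(G)$, with distinct $p$ and $q$ joined when $G$ has an element of order $pq$.

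Write $G=F/F_0$ with $F$ free of the least possible rank. Conjugation makes $R=F_0/[F_0,F_0]$ a $\mathbb ZG$-lattice, called a *minimal relation module* of $G$. A lattice *decomposes* if it is a direct sum of two non-zero submodules.

Gruenberg and Roggenkamp [10, 11] asked when the augmentation ideal and the minimal relation modules of a group decompose; see also [8, 9]. For the augmentation ideal, their work together with that of Williams [22] and Kondrat'ev [18] shows that this happens exactly when $\Gamma(G)$ is disconnected.

Less is known about relation modules. Gruenberg and Roggenkamp dealt with solvable groups and found non-solvable groups whose relation modules decompose. Guralnick and Kimmerle [13] treated alternating and symmetric groups by bounding their first cohomology. As far as we know, the following question has remained open, in particular for groups of Lie type of arbitrary rank.

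**Question.** *Which simple groups have decomposable minimal relation modules?*

We give a complete answer.

**Theorem 1.** *Let $L$ be a simple group and $R$ a minimal relation module of $L$. Then $R$ decomposes if and only if $\Gamma(L)$ is disconnected. In this case $R$ is a direct sum of exactly two indecomposable lattices.*

Thus $R$ decomposes precisely when the augmentation ideal of $L$ does. This holds, for example, for every sporadic group and for every exceptional group of Lie type other than $E_7(q)$ with $q>3$.

We call a subgroup $H$ of $G$ *isolated* if it is a cyclic Hall subgroup of odd order, $1<H<G$, and $C_G(h)=H$ for all $1\ne h\in H$. Theorem 1 is deduced from the following bound.

**Theorem 2.** *Let $L$ be a simple group with $\Gamma(L)$ disconnected. Then $L$ has an isolated subgroup $H$ such that*
$$\dim H^1(L,V)\le \frac{\dim [V,H]}{|N_L(H):H|}\tag{1}$$
*for every irreducible $L$-module $V$ over an algebraically closed field of characteristic $p\notin\pi(H)$.*

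**Remark 1.** The general bound $\dim H^1(L,V)\le\frac12\dim V$ of Guralnick and Hoffman [12] is too weak for Theorem 1, since $|N_L(H):H|$ is unbounded. There is no room to spare in (1): equality holds for the natural module of $Sp_{2n}(q)$ when $n\ge2$ and $q\ge 4$ are powers of $2$.

**Remark 2.** Simplicity cannot be weakened to perfectness. The group $AGL_3(2)$ is perfect and $2$-generated, and its graph has components $\{2,3\}$ and $\{7\}$. For $|H|=7$ and the natural module $V$, the two sides of (1) are $2$ and $1$. By Propositions 3.1 and 3.2 below, its minimal relation modules are indecomposable.

The use of isolated subgroups and the reduction to first cohomology in Section 3 follow the approach of [8, 10, 11, 13]; we include proofs. We claim no novelty for the alternating groups. The new part is the generation property established in Sections 4 and 5, which depends on the classification of finite simple groups.

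## 2. Preliminaries

We name simple groups as in [5], with $L_n^+=L_n$ and $L_n^-=U_n$. For a lattice $A$, we write $A_p$ for its $p$-adic completion and $\chi_A$ for its character. The letter $k$ denotes an algebraically closed field of characteristic $p$. Every simple group is $2$-generated [2].

**Lemma 2.1** ([18, 22]; see also the tables in [19]). *An isolated subgroup of an almost simple group lies in its socle. The simple groups with disconnected graph are:*

- *the groups $A_m$ for which one of $m,m-1,m-2$ is prime;*
- *the sporadic groups and the groups $L_2(q)$;*
- *the exceptional groups of Lie type other than $E_7(q)$, $q>3$;*
- *the classical groups in Table 2 of Section 5.*

That the subgroups $H$ chosen in Sections 4 and 5 are isolated is also read off from these tables.

**Lemma 2.2.** *Let $H$ be isolated in $G$ and let $N=N_G(H)$.*

(1) *$H\cap H^g=1$ for $g\notin N$. Moreover $N=H\rtimes C$, where $C$ is cyclic and acts semiregularly on $H\setminus\{1\}$.*

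(2) *$g\in\langle N,N^g\rangle$ for all $g\in G$, and $N$ does not lie in two distinct conjugates of a subgroup.*

(3) *If $V$ is an $N$-module in characteristic not dividing $|H|$, then $[V,H]$ is a free $C$-module.*

*Proof.* Statement (1) follows from the definition and the Schur–Zassenhaus theorem. Statement (2) holds because $N$ is the normalizer of a Sylow subgroup. For (3), note that $C$ permutes the non-trivial eigenspaces of $H$ semiregularly. $\square$

From now on $N$, $C=\langle c\rangle$ and $e=|C|$ have this meaning.

**Lemma 2.3** ([7, (31.12)]). *Let $A$ and $B$ be $\mathbb ZG$-lattices. If $B_p$ is isomorphic to a direct summand of $A_p$ for every prime $p$, then $A$ has a direct summand $B'$ with $B'_p\cong B_p$ for all $p$.*

**Lemma 2.4.** *Let $\mathbf G$ be a simple algebraic group of rank $l$ defined over $\mathbb F_q$, and let $x\in\mathbf G(\mathbb F_q)$ have semisimple part $s$.*

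(1) *The centralizer of $x$ in $\mathbf G(\mathbb F_q)$ has order at least $(q-1)^l$.*

(2) *This order is divisible by $q^j$, where $j$ is the semisimple rank of $C_{\mathbf G}(s)^\circ$.*

(3) *Suppose a semisimple automorphism $y$ of order $m$ normalizes a maximal torus $\mathbf T$ and has only orbits of length $m$ on the root system $\Phi$. Then $\dim C_{\mathbf G}(y)=|\Phi|/m+\dim C_{\mathbf T}(y)$.*

*Proof.* The connected centralizer of $x$ has dimension at least $l$, which gives (1). The unipotent part of $x$ lies in a maximal unipotent subgroup $Q$ of $C_{\mathbf G}(s)^\circ(\mathbb F_q)$. Its centralizer in $Q$ has order at least $|Q:Q'|\ge q^j$, which gives (2). For (3), count fixed vectors in the Lie algebra. $\square$

## 3. Relation modules and first cohomology

In this section $G\ne1$ is perfect and $2$-generated, $I$ is its augmentation ideal, and $R$ is a minimal relation module. There is an exact sequence
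$$0\to R\to(\mathbb ZG)^2\to I\to0.\tag{2}$$
Hence $\chi_R=1+\rho$, where $\rho$ is the regular character.

For $p\in\pi(G)$, the lattice $R_p$ is the sum of a projective lattice and the second Heller translate of $\mathbb Z_p$, which is indecomposable and not projective. For a summand $A$ of $R$, let $\pi_A$ be the set of primes $p$ such that $A_p$ is not projective. In any decomposition of $R$, these sets partition $\pi(G)$.

**Proposition 3.1.** *A decomposition of $R$ has at most two non-zero summands. If $R=A\oplus B$ with $A,B\ne0$, then $\pi_A$ and $\pi_B$ are non-empty and no edge of $\Gamma(G)$ joins them.*

*Proof.* Let $A\neq0$ be a summand, and let $p$ divide the order of $x\in G$. Characters of projective $\mathbb Z_pG$-lattices vanish at $x$. So $\chi_A(x)=1$ if $p\in\pi_A$, and $\chi_A(x)=0$ otherwise. Consequently no edge leaves $\pi_A$, and $(\chi_A,1)\ge1$. Since $(\chi_R,1)=2$, there are at most two summands.

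Suppose that $R=A\oplus B$ with $A,B\ne0$ and $\pi_B=\varnothing$. Then $\chi_B=\rho$, so $A\cong\mathbb Z$ and $H^2(G,R)\cong H^2(G,\mathbb Z)=0$. But (2) gives $H^2(G,R)\cong H^1(G,I)\cong\mathbb Z/|G|\mathbb Z$. $\square$

**Proposition 3.2.** *Let $H$ be isolated in $G$. Then $R$ has a direct summand $B'$ with $\pi_{B'}=\pi(H)$ if and only if* (1) *holds, with $G$ in place of $L$, for all irreducible $kG$-modules $V$ and all $p\notin\pi(H)$.*

*Proof.* Put $z(V)=\dim[V,H]/e$. Let $Y_0$ be the augmentation kernel of $\mathbb Z[N/C]$, and let
$$Y=\operatorname{Ind}_N^GY_0=\ker(\mathbb Z[G/C]\to\mathbb Z[G/N]).$$
This lattice is generated by $hC-C$, where $H=\langle h\rangle$. Let $B$ be the kernel of the corresponding epimorphism $\mathbb ZG\to Y$. We first show that $I_p\cong Y_p\oplus X$ for some lattice $X$ depending on $p$.

Let $p\in\pi(H)$. Then $p\nmid e$, so $\mathbb Z_pG\cong\mathbb Z_p[G/C]\oplus X_1$ and $I_p\cong J\oplus X_1$, where $J$ is the augmentation kernel of $\mathbb Z_p[G/C]$. The augmentation kernel $X_2$ of $\mathbb Z_p[G/N]$ is free over $H$ by Lemma 2.2(1), so it is projective. Hence $J\cong Y_p\oplus X_2$, and $X_2$ is a summand of $\mathbb Z_p[G/C]$. Thus $X=X_1\oplus X_2$ is a summand of $\mathbb Z_pG$. In particular $X$ is cyclic, and $Y_p$ and $B_p$ are not projective.

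Let $p\notin\pi(H)$, and put $\iota=|H|^{-1}\sum_{x\in H}x$. By Lemma 2.2(3), $(Y_0)_p$ is projective over $C$, and hence over $N$. It is an image of $\mathbb Z_pN(1-\iota)$. So $Y_p$ is a summand of $\mathbb Z_pG(1-\iota)$, which is a summand of $I_p$. Here $Y_p$ and $B_p$ are projective. Moreover
$$\operatorname{Hom}_G(Y,V)\cong[V,H]^C,\qquad \operatorname{Hom}_G(I,V)\cong Z^1(G,V).$$
Therefore $\operatorname{Hom}_G(X,k)=0$, and for non-trivial irreducible $V$,
$$\dim\operatorname{Hom}_G(X,V)=\dim V+\dim H^1(G,V)-z(V).$$
A module $X$ is cyclic exactly when $\dim\operatorname{Hom}_G(X,V)\le\dim V$ for all irreducible $V$. So (1) implies that $X$ is cyclic.

Assume (1). For every $p$, the sum of epimorphisms $\mathbb Z_pG\to X$ and $\mathbb Z_pG\to Y_p$ maps $(\mathbb Z_pG)^2$ onto $I_p$, and $B_p$ is a summand of its kernel. By Schanuel's lemma and the Krull–Schmidt theorem, this kernel is isomorphic to $R_p$. Lemma 2.3 now provides $B'$.

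Conversely, suppose that $B'$ exists. The characters of $B$ and $B'$ agree on $G\setminus\{1\}$, and each contains the trivial character once, so they coincide. Hence the projective lattices $B_p$ and $B'_p$ are isomorphic for $p\notin\pi(H)$. After extending scalars, the projective cover of a non-trivial $V$ is a summand of $B_p$ with multiplicity $\dim V-z(V)$. By (2), its multiplicity in $R_p$ is $\dim V-\dim H^1(G,V)$. This gives (1). $\square$

**Proposition 3.3.** *Let $H$ be isolated in a simple group $L$, let $p\notin\pi(H)$, and let $K$ be a $C$-invariant $p'$-subgroup of $L$. Put $M=\langle N,K\rangle$. Then* (1) *holds for every irreducible $kL$-module $V$ which is not a composition factor of $k[L/M]$. If $M=L$, it holds for all $V$.*

*Proof.* Both sides of (1) vanish for $V=k$, so let $V$ be non-trivial. Let $L$ act on $E=Z^1(L,V)$ by conjugation. Then $g\delta-\delta$ is the coboundary of $\delta(g)$. So we have an exact sequence
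$$0\to V\to E\to H^1(L,V)\to0,$$
in which the quotient is a trivial module and $E^L=0$. Every non-zero submodule of $E$ therefore contains $V$, and the hypothesis on $V$ gives $E^M=0$.

Since $K$ is a $p'$-group, the $C$-module $E^K$ maps onto $H^1(L,V)$. Since $C$ is cyclic, its invariants and coinvariants on $E^K$ have the same dimension. Hence $\dim H^1(L,V)\le\dim E^{KC}$.

Finally, $E^{KC}\cap E^H=E^M=0$, so $E^{KC}$ embeds in $(E/E^H)^C\cong[V,H]^C$. By Lemma 2.2(3), this space has dimension $\dim[V,H]/e$. $\square$

Let $\mathcal M$ be the set of maximal subgroups of $L$ containing $N$. By Lemma 2.2(2), it has at most one member in each conjugacy class. Call $H$ *good* if, for every $p\notin\pi(H)$, some $C$-invariant $p'$-subgroup of $L$ lies in no member of $\mathcal M$. By Proposition 3.3, a good subgroup satisfies (1).

**Lemma 3.4.** *Each of the following conditions implies that $H$ is good.*

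(1) *Some $g\in N_L(C)$ lies in no member of $\mathcal M$.*

(2) *$|\mathcal M|\le2$, and no member of $\mathcal M$ contains $N_L(C)$.*

(3) *$\sum_{M\in\mathcal M}(|C_M(c)|-e)<|C_L(c)|-e$.*

(4) *$N$ is maximal, and either $N_L(C)\ne C$ or $e$ is a prime power.*

*Proof.* In case (1) take $K=H^g$. Then $\langle N,K\rangle=\langle N,N^g\rangle$ contains $g$.

The other conditions imply (1). For (2), a group is not the union of two proper subgroups. For (3), count elements of $C_L(c)\setminus C$. For (4), we have $N_N(C)=C$. If $e$ is a prime power and $N_L(C)=C$, then $C$ is a Sylow subgroup, and Burnside's transfer theorem contradicts simplicity. $\square$

## 4. Alternating, sporadic and exceptional groups

In this section we prove Theorem 2 for these groups, for $L_2(q)$, and for some small classical groups.

**Proposition 4.1.** *Theorem 2 holds for $A_m$, $m\ge6$.*

*Proof.* Let $\ell$ be the largest prime not exceeding $m$. Let $H$ be the translation group of $\mathbb F_\ell$, and let $a$ generate $\mathbb F_\ell^*$.

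If $m=\ell$, then $c\colon x\mapsto a^2x$ is a product of two cycles of length $(\ell-1)/2\ge3$. The square $g$ of one of them centralizes $c$ and moves fewer than half of the points. By the classification of transitive groups of prime degree, $\langle H,g\rangle=A_m$.

If $m=\ell+1$, then $t=(0,\infty)$ centralizes $C$. The group $\langle H,H^t\rangle$ is normal in $\langle H,t\rangle=S_m$, so we may take $K=H^t$.

Let $m=\ell+2$. Then $m\geq9$, $m\not\equiv2\pmod3$, and $c=(x\mapsto ax)(\infty_1,\infty_2)$. For $p\ne3$, take $K=\langle(0,\infty_1,\infty_2)\rangle$; its $H$-conjugates generate $A_m$.

For $p=3$, let $g\in A_m$ fix $0$ and invert each element of $\mathbb F_\ell^*$. Then $g$ normalizes $C$. By Carlitz's theorem, $AGL_1(\ell)$ and this inversion generate $S_\ell$. So $\langle N,H^g\rangle$ is the stabilizer of a pair of points. By Proposition 3.3, it remains to consider the non-trivial composition factors $V=D^{(m-1,1)}$ and $V=D^{(m-2,2)}$ of the permutation module $T$ on pairs.

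As $m\not\equiv2\pmod3$, each such $V$ is either a summand of $T$ or the middle factor of a summand with factors $k,V,k$ (see [16]). We have $H^1(A_m,T)\cong H^1(S_{m-2},k)=0$ and $H^2(A_m,k)=0$. The long exact sequences give $\dim H^1(A_m,V)\le1$. The right side of (1) is a positive integer, so (1) holds. $\square$

The data for individual groups below come from [5]; for later additions to the lists of maximal subgroups see [23].

**Proposition 4.2.** *Every sporadic group, and every group in Table 1, has a good subgroup.*

*Proof.* The groups in Table 1 satisfy Lemma 3.4(3). A factor $\times i$ indicates $i$ members of $\mathcal M$, and the last column gives $|C_M(c)|$ for each isomorphism type.

**Table 1.**

| $L$ | $N$ | $\mathcal M$ | $\lvert C_L(c)\rvert$ | $\lvert C_M(c)\rvert$ |
|---|---|---|---|---|
| $M_{12}$ | 11:5 | $M_{11}\times2,\ L_2(11)$ | 10 | 5, 5 |
| $J_2$ | 7:6 | $L_3(2){:}2$ | ≥12 | 6 |
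| $J_3$ | 19:9 | $L_2(19)\times2$ | 27 | 9 |
| $HS$ | 11:5 | $M_{22},\ M_{11}\times2$ | ≥25 | 5, 5 |
| $McL$ | 11:5 | $M_{22}\times2,\ M_{11}$ | ≥25 | 5, 5 |
| $Suz$ | 13:6 | $G_2(4),\ (L_3(3){:}2)\times2$ | ≥72 | 12, 6 |
| $Co_3$ | 23:11 | $M_{23}$ | 22 | 11 |
| $Co_1$ | 23:11 | $Co_2,\ Co_3,\ 2^{11}{:}M_{24}$ | 66 | 11, 22, 22 |
| $Fi_{22}$ | 13:6 | $O_7(3)\times2,\ {}^2F_4(2)'$ | ≥216 | 54, 12 |
| $Fi_{23}$ | 23:11 | $2^{11}.M_{23},\ L_2(23)$ | 44 | 22, 11 |
| $Ru$ | 29:14 | $L_2(29)$ | 28 | 14 |
| $O'N$ | 31:15 | $L_2(31)\times2$ | 45 | 15 |
| ${}^2F_4(2)'$ | 13:6 | $(L_3(3){:}2)\times2$ | 12 | 6 |
| $G_2(3)$ | 13:6 | $(L_3(3){:}2)\times2,\ L_2(13)$ | ≥18 | 6, 6 |
| $G_2(4)$ | 13:6 | $U_3(4){:}2,\ L_2(13)$ | ≥12 | 6, 6 |
| $F_4(2)$ | 17:8 | $S_8(2)\times2$ | ≥128 | 32 |
| $L_3(4)$ | 7:3 | $L_3(2)\times3$ | 9 | 3 |
| $U_3(3)$ | 7:3 | $L_3(2)$ | ≥9 | 3 |
| $U_3(5)$ | 7:3 | $A_7\times3$ | 36 | 9 |
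| $U_4(3)$ | 7:3 | $L_3(4)\times2,\ U_3(3),\ A_7\times4$ | ≥81 | 9, 9, 9 |
| $U_5(2)$ | 11:5 | $L_2(11)$ | 15 | 5 |
| $U_6(2)$ | 11:5 | $U_5(2),\ M_{22}\times3$ | 30 | 15, 5 |
| $S_6(3)$ | 13:6 | $L_3(3){:}2,\ L_2(27){:}3,\ L_2(13)\times2$ | ≥36 | 6, 12, 6 |
| $O_7(3)$ | 13:6 | $L_4(3){:}2,\ G_2(3)\times2$ | 54 | 18, 18 |

The groups $M_{23}$, $J_1$, $J_4$, $Ly$, $Th$, $Fi_{24}'$, $\mathbb B$, $\mathbb M$ have maximal subgroups $N=23{:}11$, $19{:}6$, $43{:}14$, $67{:}22$, $31{:}15$, $29{:}14$, $47{:}23$, $41{:}40$, respectively. Each of these groups has fewer than $\varphi(e)$ classes of elements of order $e$. So $N_L(C)\ne C$, and Lemma 3.4(4) applies.

For the next five groups, we list $N$ and $\mathcal M$:

- $M_{11}$ and $M_{22}$: $N=11{:}5$ and $\mathcal M=\{L_2(11)\}$;
- $M_{24}$: $N=23{:}11$ and $\mathcal M=\{M_{23},L_2(23)\}$;
- $Co_2$: $N=23{:}11$ and $\mathcal M=\{M_{23}\}$;
- $HN$: $N=19{:}9$ and $\mathcal M=\{U_3(8){:}3\}$.

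In each case all generators of $C$ are conjugate in $L$, but in no member of $\mathcal M$. So Lemma 3.4(2) applies.

Finally let $L=He$, with $N=17{:}8$ and $\mathcal M=\{S_4(4){:}2\}$. For odd $p$, take a Sylow $2$-subgroup containing $C$; the member of $\mathcal M$ has even index. The group $He$ has one class of elements of order $8$ and contains $7^2{:}SL_2(7)$. So $C$ normalizes a subgroup of order $49$, which serves for $p=2$. $\square$

**Proposition 4.3.** *The groups $L_2(q)$, $q\ne 9$, and the exceptional groups of Lemma 2.1 have good subgroups.*

*Proof.* Let $L=L_2(q)$; as $L_2(5)\cong L_2(4)$, assume $q\ne5$. Take $|H|=q+1$ if $q$ is even, and $|H|=q$ if $q$ is an odd prime. Otherwise let $|H|$ be the odd one of $(q\pm1)/2$. Then $N$ is maximal, and either $e=2$ or $C$ has a dihedral normalizer.

By Proposition 4.2, we may exclude the exceptional groups in Table 1. For the remaining ones other than $E_7(q)$, let $H$ be the cyclic torus of [14, Proposition 2.11 and Table 6], a result which extends work of Weigel. Its maximal overgroups are as follows:

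- only $N$, for ${}^2B_2(q)$, ${}^3D_4(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, $E_8(q)$, where $e=4,4,6,12,30$;
- at most two subgroups $SL_3^\pm(q).2$ for $G_2(q)$, where $e=6$;
- at most two subgroups ${}^3D_4(q).3$ for $F_4(q)$, where $e=12$;
- one subgroup $L_3^\pm(q^3).3$ for $E_6^\pm(q)$, where $e=9$.

Let $r$ be the defining characteristic.

*Suppose that $N$ is maximal.* By Lemma 3.4(4), we need $N_L(C)\ne C$ for three families.

In ${}^2G_2(q)$ we have $C_L(c^3)=2\times L_2(q)$, so $|C_L(c)|=2q>6$. In $E_8(q)$ with $q\ge3$, Lemma 2.4(1) gives $|C_L(c)|>30$.

In the other cases let $C_0$ be the odd part of $C$. It suffices to show that $|N_L(C_0)|_2>|C|_2$. For ${}^2F_4(q)$ this holds because $C_L(C_0)=SU_3(q)$. For $E_8(2)$ it holds because semisimple elements are real.

In the remaining cases we verify Lemma 3.4(2). Let $M\in\mathcal M$.

*Let $L=G_2(q)$, $q\ge5$.* The involution $c^3$ induces a graph automorphism on $SL_3^\pm(q)$, with fixed subgroup $PGL_2(q)$. Hence
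$$|C_M(c)|\le2(q+1)<(q-1)^2\le|C_L(c)|.$$

*Let $L=F_4(q)$, $q\ge3$.* The element $c$ maps onto the quotient of $M$ of order $3$, so it is not real in $M$. If $r\ge5$, then $c$ is semisimple and therefore real in $L$.

For $r\le3$, note that $c$ represents a Coxeter element. It permutes the roots semiregularly, so Lemma 2.4(3) applies to its semisimple part $s$.

- If $r=2$, then $s$ has order $3$. Its centralizers in $F_4$ and $D_4$ have dimensions $16$ and $8$, and hence types $A_2A_2$ and $A_2$. So $|C_M(c)|_2\le q^3<q^4\le|C_L(c)|_2$.
- If $r=3$, then $s$ has order $4$. Its centralizer in $D_4$ has dimension $6$, and hence type $A_1T_3$. The extended Dynkin diagram shows that an element of order $4$ in $F_4$ has a centralizer of semisimple rank at least $3$. So $|C_M(c)|_3\le3q<q^3\le|C_L(c)|_3$.

*Let $L=E_6^\pm(q)$.* Again $c$ maps onto the quotient of order $3$ and is not real in $M$. It represents an element $w$ of the Weyl group with characteristic polynomial $\Phi_9$. All lifts of $w$ to the simply connected group are conjugate, and $w$ is conjugate to $w^{-1}$. If $r\ne3$, these lifts are semisimple and have connected centralizers, so $c$ is real in $L$.

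If $r=3$, then $c$ is unipotent and permutes the three factors of $A_2^3$ cyclically. So $|C_M(c)|_3\le3q^3<q^6\le|C_L(c)|_3$.

*Let $L=E_7(q)$, $q\le3$.* Take $|H|=(q^7-1)/(q-1)$, so that $e=14$. By [3, 6], the maximal subgroups of order divisible by $|H|$ are a parabolic subgroup of type $A_6$ and subgroups of types $A_7.2$ and $A_1(q^7).7$. The parabolic subgroup does not invert $H$, so it is not in $\mathcal M$. The element $c$ represents a regular element of order $14$ of the Weyl group.

If $q=2$, then $c^2$ has a centralizer of dimension $19$, whose semisimple rank is at least $3$. So $8$ divides $|C_L(c)|$. The centralizers of $c^2$ in $L_8(2){:}2$ and $L_2(128){:}7$ have $2$-parts at most $4$.

If $q=3$, then the centralizer of $c$ has dimension $9$, so $3$ divides $|C_L(c)|$. In $A_7$, the fixed subgroup of the outer automorphism $c$ has dimension $4$ and rank $4$, so it contains no non-trivial unipotent element. In $L_2(3^7).7$, the centralizer of $c$ has order $28$. So $3\nmid|C_M(c)|$ in both cases. $\square$

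## 5. Classical groups

Here we finish the proofs of Theorems 1 and 2.

Let $W$ be the natural module of $L$, of dimension $d$, and let $r$ be the defining characteristic. We identify $H$ with its preimage of odd order $|H|$ in the isometry group. The *support* of a linear map is the codimension of its fixed space. A non-trivial map that is semilinear over an extension field of degree $b$ has support at least $\min(b,d/2)$.

In rows 1–7 of Table 2, $n$ is an odd prime. In rows 8–11, $n$ is a power of $2$. We omit the groups isomorphic to $A_m$ or $L_2(q)$. Types of subgroups are as in [17].

**Table 2.**

| | $L$ | $\lvert H\rvert$ | $e$ | irreducible overgroups |
|---|---|---|---|---|
| 1 | $L_n^\varepsilon(q)$ | $\frac{q^n-\varepsilon}{(q-\varepsilon)(n,q-\varepsilon)}$ | $n$ | $N$ |
| 2 | $L^\varepsilon_{n+1}(q)$, $q-\varepsilon$ divides $n+1$ | $\frac{q^n-\varepsilon}{q-\varepsilon}$ | $n$ | none |
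| 3 | $O^+_{2n}(q)$, $q=2,3,5$, $n\ge5$ | $\frac{q^n-1}{q-1}$ | $n$ | none |
| 4 | $O^-_{2n}(3)$, $n\ge5$ | $\frac{3^n+1}4$ | $n$ | $GU_n(3)$ |
| 5 | $S_{2n}(q)$, $q=2,3$ | $\frac{q^n-1}{q-1}$ | $2n$ | $Sp_2(q^n)$; $O^+_{2n}(2)$ or $GL_n(3).2$ |
| 6 | $O_{2n+1}(3)$ | $\frac{3^n-1}2$ | $2n$ | none |
| 7 | $O^+_{2n+2}(q)$, $q=2,3$ | $\frac{q^n-1}{q-1}$ | $2n$ | $GL_{n+1}(q).2$ |
| 8 | $S_{2n}(q)$, $n\ge2$ | $\frac{q^n+1}{(2,q-1)}$ | $2n$ | $Sp_n(q^2)$; $O^-_{2n}(q)$, $q$ even |
| 9 | $O^-_{2n}(q)$, $n\ge4$ | $\frac{q^n+1}{(2,q-1)}$ | $n$ | $O_n^-(q^2)$ |
| 10 | $O_{2n+1}(q)$, $q$ odd, $n\ge4$ | $\frac{q^n+1}2$ | $2n$ | none |
| 11 | $O^-_{2n+2}(q)$, $q=2,3$, $n\ge4$ | $\frac{q^n+1}{(2,q-1)}$ | $2n$ | $O_{n+1}(9)$, $q=3$ |

Let $\mathcal E$ consist of the classical groups in Table 1 together with $S_4(3)$, $S_6(2)$, $S_8(2)$, $O_8^+(2)$ and $O_8^+(3)$.

**Lemma 5.1.** *If $L\notin\mathcal E$, then every irreducible maximal subgroup $M$ containing $H$ has a type listed in the last column of Table 2.*

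*Proof.* We apply Aschbacher's theorem [1], using the subgroup orders in [17, Chapter 4]. Every prime $\ell\in\pi(H)$ satisfies $\ell\equiv1\pmod{2n}$, and $|H|>d+1$. All non-trivial elements of $H$ have the same invariant subspaces. The non-trivial irreducible constituents of $W$ have a common dimension $\kappa\in\{n,2n\}$. We have $\kappa>d/2$ except in rows 3, 5, 6, 7, where $\kappa=n>d/3$ and the constituents are not self-dual.

Suppose that $M$ is geometric. If $M$ normalizes a group of extraspecial type, or if $H$ acts faithfully on a system of imprimitivity, then $|H|=2n+1\le d+1$, which is false. So in the imprimitive case a non-trivial element of $H$ fixes every block, and there are two totally singular blocks. In row 3, and in row 5 with $q=2$, the resulting subgroup is not maximal. Tensor product subgroups have order prime to $|H|$. Subfield subgroups, and the classical and extension field subgroups not listed, have order not divisible by $|H|$, by Zsigmondy's theorem.

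Now let $M$ be a non-geometric almost simple subgroup with socle $S$. For $d\le12$, the tables of [4] show that no such subgroup has an element of order $|H|$. So let $d>12$. Then $|H|\ge127$ and $|H|>2d+1$. By Lemma 2.1, $H$ is isolated in $S$.

If $S$ is alternating, then $|H|$ is a prime not exceeding $d+2$. If $S$ is sporadic, then $|H|\le71$. If $S$ is of Lie type in characteristic other than $r$, then the tables of [19] and the Landazuri–Seitz bounds [17, Table 5.3.A] give $|H|\le\max(2d+1,71)$. All three cases are impossible.

So $S$ is of Lie type over a field of order $r^a$. If $\kappa>d/2$, then $d\le9$ by [15, Example 2.8], a contradiction. Otherwise $q=r$, $n\ge7$ and $d\le2n+2$. A prime $\ell\in\pi(H)$ divides a cyclotomic factor $\Phi_j(r^a)$ of $|S|$, so $n\mid ja$.

If $n\mid a$, then Steinberg's tensor product theorem gives $d\ge2^n$, since $W$ is defined over the prime field. So $n\mid j$. Then $S$ is $E_7$ or $E_8$ with $n=7$, or linear or unitary of dimension at least $n$, or another classical group of rank at least $n$. By [17, §5.4], an irreducible module of dimension at most $2n+2$ for such a group is a natural module, up to twisting. Natural modules do not give non-geometric subgroups. $\square$

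**Proposition 5.2.** *If $L\notin\mathcal E$ is in row 1, 2, 3, 4, 5, 8 or 9, then $H$ is good.*

*Proof.* **Row 1** follows from Lemma 3.4(4).

**Row 2 with $\varepsilon=+$, and row 3.** Here $\mathcal M$ consists of two opposite parabolic subgroups with abelian unipotent radicals. The group $H$ has no non-trivial fixed points on either radical, so by Lemma 2.2(3) the group $C$ does. Each radical meets the opposite parabolic subgroup trivially, and Lemma 3.4(2) applies.

**Row 2 with $\varepsilon=-$.** The only member of $\mathcal M$ is the stabilizer of $C_W(H)=\langle w\rangle$. The lift of $c$ of order $n$ fixes $w$ and a non-zero vector $x\in w^\perp$. If $x$ is non-singular, then $SU(\langle x,w\rangle)$ centralizes $c$ and moves $\langle w\rangle$. Otherwise $c$ is not semisimple, so $r=n$ is odd. Then the reflection $t$ in $w+x$ centralizes $c$ and moves $\langle w\rangle$, and we take $K=H^t$.

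**Row 4, and row 9 with $q$ odd.** The only member $M$ of $\mathcal M$ is the normalizer of the subfield $\mathbb F_{q^2}$ of the field $\operatorname{End}_H(W)$. The group $C$ fixes a non-singular point. In row 4 this is because $c$ is semisimple with non-zero fixed space. In row 9 it is because $C$ is a $2$-group and the number $q^{n-1}(q^n+1)/2$ of such points of one type is odd.

Let $t$ be the reflection in this point. If $H^t\le M$, then $t$ normalizes $\mathbb F_{q^2}$, which is impossible because $t$ has support $1$. So $K=H^t$ works.

**Row 9 with $q$ even.** The $2$-group $C$ centralizes a long root element $g$, which has support $2$ and totally singular commutator space. If $g$ were in the subgroup of type $O_n^-(q^2)$, it would be an orthogonal transvection over $\mathbb F_{q^2}$. Its commutator space would then contain non-singular vectors. So Lemma 3.4(1) applies.

**Row 8 with $q$ even.** Take $W=\mathbb F_{q^{2n}}$ and $c\colon x\mapsto x^q$. The unique $H$-invariant quadratic form polarizing to the symplectic form is $\operatorname{Tr}_{q^n/q}(x^{q^n+1})$. It vanishes at $1$. So a transvection with centre $\langle1\rangle$ centralizes $c$ and lies in neither member of $\mathcal M$.

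**Row 8 with $q$ odd.** A lift $\hat c$ of $c$ permutes the $2n$ eigenspaces of $H$ regularly and has determinant $1$. So its minimal polynomial is $X^{2n}+1$, and its centralizer in $Sp(W)$ is a maximal torus $T\subset\mathbb F_q[\hat c]$. The $\mathbb F_{q^2}$-linear elements of $T$ are those in $\mathbb F_q[\hat c^2]$. They form a subtorus of rank $n/2$, whose index is at least $(q-1)^{n/2}>2$. Hence $T$ is not contained in the only member of $\mathcal M$.

**Row 5.** Write $W=U_1\oplus U_2$ as a sum of irreducible $H$-modules. They are interchanged by $c$, so $N$ is irreducible. Let $\sigma\in C$ have order $n$, and lift it to an element of order $n$. Then $W_0=C_W(\sigma)$ is a non-degenerate plane meeting both $U_i$.

If $q=3$, let $g$ act as a lift of $c$ on $W_0$ and trivially on $W_0^\perp$. Then $g$ centralizes $c$, has support $2$, and does not preserve $\{U_1,U_2\}$. So it lies in no member of $\mathcal M$.

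If $q=2$ and $p\ne3$, take $K=O_3(Sp(W_0))$. Its generators have support $2$. They do not preserve the $H$-invariant quadratic form, for which $W_0$ is hyperbolic.

If $q=2$ and $p=3$, let $K$ be the unipotent radical of the stabilizer of a non-zero $c$-fixed vector. It contains a transvection, so it is not in the subgroup of type $Sp_2(2^n)$. It has order $2^{2n-1}$, whereas a normal $2$-subgroup of a vector stabilizer in the orthogonal group has order at most $2^{2n-2}$. So $K$ lies in neither member of $\mathcal M$. $\square$

For a singular point $\langle v\rangle$ of an orthogonal space, let $Q_v$ be the unipotent radical of its stabilizer. It consists of the Siegel transformations, which have support at most $2$. Its fixed space is $\langle v\rangle$, and every proper non-zero $Q_v$-invariant subspace lies between $\langle v\rangle$ and $v^\perp$.

**Proposition 5.3.** *If $L\notin\mathcal E$ is in row 6, 7, 10 or 11, then $H$ is good.*

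*Proof.* Write $W=U\perp P$, where $U=[W,H]$ has dimension $2n$. The space $P$ is a non-singular point in rows 6 and 10, and a hyperbolic plane in rows 7 and 11.

Lift $c$ to $\Omega(W)$. It has order $2n$, and $U$ is its regular module. So $c$ has determinant $-1$ on $U$, or Dickson invariant $1$ if $q=2$, and it acts on $P$ as a reflection. Since $N$ is irreducible on $U$, every reducible member of $\mathcal M$ stabilizes a non-zero $c$-invariant subspace of $P$.

First consider row 11 with $q=2$. The only member of $\mathcal M$ is the stabilizer $M\cong Sp_{2n}(2)$ of the non-singular vector of $P$. The element $c$ has Jordan type $(2n,2)$ on $W$ and type $(2n)$ on $U$, so it is regular unipotent in both $L$ and $M$. By [20], $|C_L(c)|=2^{n+2}$ and $|C_M(c)|=2^{n+1}$. So Lemma 3.4(2) applies.

In all other cases $c^2$ is semisimple. Put
$$W_0=C_W(c^2)=U_0\perp P,\qquad U'=W_0^\perp.$$
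Here $U_0$ is a plane on which $c$ acts as a reflection.

*If $q\le3$, then $U_0$ is hyperbolic.* In rows 6 and 7, it meets the two totally singular $H$-constituents $U_1,U_2$ of $U$. In rows 10 and 11, let $i\in\operatorname{End}_H(U)$ satisfy $i^2=-1$. Then $i$ anticommutes with $c$ and negates the quadratic form. So the two eigenvectors of $c$ in $U_0$ have opposite norms, and the claim follows.

An irreducible member of $\mathcal M$ is the stabilizer of a *structure*. In row 7 this is a decomposition into two totally singular subspaces. In row 11 it is a pair $\pm J$ with $J^2=-1$. Both $H$ and $c^2$ fix each summand, or commute with $J$. So the structure restricts to $U$, $U'$ and $W_0$. On $U$ it must be $\{U_1,U_2\}$ or $\pm i$.

*Case 1: $q\le3$ and $c$ fixes a singular point $\langle v\rangle$.* This always happens when $q=2$: add the non-singular vectors of $U_0$ and $P$.

For $p\ne q$, take $K=Q_v$. It fixes no non-zero $c$-invariant subspace of $P$, because $c$ fixes no singular point of $P$. Its elements have too small a support to interchange two summands or to negate $J$. It cannot fix both summands, since each would contain $v$. It cannot commute with $J$, since its fixed space has dimension $1$.

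For $p=q$, take $K=O_2(\Omega(W_0))$ if $q=3$ and $K=O_3(\Omega(W_0))$ if $q=2$. This subgroup is $C$-invariant and trivial on $U'$. There are three possibilities.

- If $\dim W_0=3$, then $K\cong2^2$, and each $K$-invariant point of $W_0$ has an anisotropic orthogonal complement in $W_0$.
- If $\dim W_0=4$ and $q=3$, then $K\cong2^{1+4}$ is absolutely irreducible on $W_0$.
- If $q=2$, then $K\cong3^2$, and its only proper non-zero invariant subspaces in $W_0$ are two anisotropic planes.

So $K$ fixes no non-zero subspace of $P$. If $K$ preserved a structure, then, being trivial on $U'$, it would fix each summand or commute with $J$. The list above excludes this too.

*Case 2: Case 1 does not hold.* Then $q$ is odd. Let $W_0^\pm$ be the eigenspaces of $c$ on $W_0$.

In rows 6 and 10, $W_0^-$ is a non-degenerate plane containing $P$, and either $q>3$ or this plane is anisotropic. So some isometry $g$ of $W_0^-$ moves $P$. Extend $g$ by the identity. It centralizes $c$, and $K=H^g$ does not fix $P$.

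In rows 7 and 11, $q=3$ and both planes $W_0^\pm$ are anisotropic. Each is therefore spanned by a vector of $U_0$ and a vector of $P$ of equal norm. Hence there is an isometry $g_0$ of $W_0$ that commutes with $c$ and interchanges $U_0$ and $P$. Define an isometry $g_1$ of $U'$ commuting with $c$ as follows.

- In row 7, let $g_1$ act as $c^2$ on the fixed space of $c^n$, and trivially on the other eigenspace of $c^n$. The spaces $U_1\cap U'$ and $U_2\cap U'$ are the graphs of isomorphisms $\pm\psi$ between these eigenspaces. As $c^2\ne\pm1$ on them, $g_1$ does not preserve this pair of spaces.
- In row 11, let $g_1$ act as $c$ on the plane $\ker(c^2+1)$, and trivially on its orthogonal complement in $U'$. Then $g_1$ conjugates $i$ to $-i$ on the plane and to $i$ on the complement, so it does not preserve $\pm i$.

Put $g=g_0\perp g_1$ and $K=H^g$. Every $K$-invariant subspace of dimension at most $2$ lies in $C_W(K)=U_0$. So $K$ lies in no reducible member of $\mathcal M$. If $H$ and $K$ preserved the same structure, then $g_1$ would preserve its restriction to $U'$, which it does not. $\square$

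**Proposition 5.4.** *If $L\in\mathcal E$, then $L$ has a good subgroup.*

*Proof.* By Proposition 4.2, five groups remain. We take $H$ from Table 2 and $\mathcal M$ from [5].

For $S_4(3)$, use row 8. The only member of $\mathcal M$ is the symmetric group of degree $6$. For odd $p$, take a Sylow $2$-subgroup containing $C$. The polynomial $X^4+1$ is a product of two mutually reciprocal quadratics over $\mathbb F_3$, so $c$ fixes a totally isotropic plane. The unipotent radical of its stabilizer has order $27$ and serves for $p=2$.

For $S_6(2)$, the only additional member of $\mathcal M$ is $G_2(2)$. It contains no transvection and no element of order $3$ with support $2$. So the argument for row 5 applies.

For $S_8(2)$, the only additional member is $L_2(17)$. In it $C$ is self-centralizing, and $C$ contains no transvection. So the argument for row 8 applies.

For $O_8^+(q)$, $q\le3$, we use the notation of Proposition 5.3. The members of $\mathcal M$ are images of stabilizers of non-singular points under $\operatorname{Aut}L$, together with three copies of $A_9$ when $q=2$.

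The element $c$ fixes a singular point $\langle v\rangle$. For $q=2$ this was shown in Case 1. For $q=3$, take the fixed point of the unipotent element $c^2$ on an eigenspace of $c^3$ in $U$.

An automorphic image of $Q_v$ is the unipotent radical of the stabilizer of a singular point or of a maximal totally singular subspace. Such a group fixes no non-singular point. Also $A_9$ has no elementary abelian subgroup of order $2^6$. So $K=Q_v$ works for $p\ne q$.

If $p=q=2$, take $K=O_3(\Omega(W_0))\times O_3(\Omega(U'))\cong3^4$. The Sylow $3$-subgroups of $S_6(2)$ and $A_9$ are non-abelian of order $81$, so neither group contains $K$.

If $p=q=3$, the two eigenspaces of $c^3$ have dimension $4$ and plus type, because $c^3\in\Omega(W)$. Let $K$ be the image in $L$ of the product of the corresponding groups $O_2(\Omega_4^+(3))$. It has order $2^9$ and exponent $4$. A Sylow $2$-subgroup of $O_7(3)$ has order $2^9$ and contains elements of order $8$. So $K$ lies in no member of $\mathcal M$. $\square$

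*Proof of Theorem 2.* By Lemma 2.1, every simple group with disconnected graph is covered by one of Propositions 4.1–4.3 and 5.2–5.4. Proposition 4.1 gives (1) directly. The others provide a good subgroup, for which (1) follows from Proposition 3.3. $\square$

*Proof of Theorem 1.* If $R$ decomposes, then $\Gamma(L)$ is disconnected by Proposition 3.1. Conversely, let $\Gamma(L)$ be disconnected. By Theorem 2 and Proposition 3.2, $R$ has a direct summand $B'$ with $\pi_{B'}=\pi(H)$. It is non-zero, and it is proper because $2\notin\pi(H)$. By Proposition 3.1, both $B'$ and its complement are indecomposable. $\square$

## References

1. M. Aschbacher, On the maximal subgroups of the finite classical groups, *Invent. Math.* 76 (1984), 469–514.
2. M. Aschbacher, R. Guralnick, Some applications of the first cohomology group, *J. Algebra* 90 (1984), 446–460.
3. J. Ballantyne, C. Bates, P. Rowley, The maximal subgroups of $E_7(2)$, *LMS J. Comput. Math.* 18 (2015), 323–371.
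4. J. N. Bray, D. F. Holt, C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge Univ. Press, 2013.
5. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
6. D. A. Craven, On the maximal subgroups of $E_7(q)$ and related almost simple groups, arXiv:2201.07081.
7. C. W. Curtis, I. Reiner, *Methods of Representation Theory*, Vol. I, Wiley, 1981.
8. K. W. Gruenberg, *Relation Modules of Finite Groups*, CBMS Regional Conf. Ser. Math. 25, Amer. Math. Soc., 1976.
9. K. W. Gruenberg, Partial Euler characteristics of finite groups and the decomposition of lattices, *Proc. London Math. Soc.* (3) 48 (1984), 91–107.
10. K. W. Gruenberg, K. W. Roggenkamp, Decomposition of the augmentation ideal and of the relation modules of a finite group, *Proc. London Math. Soc.* (3) 31 (1975), 149–166.
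11. K. W. Gruenberg, K. W. Roggenkamp, Decomposition of the relation modules of a finite group, *J. London Math. Soc.* (2) 12 (1976), 262–266.
12. R. M. Guralnick, C. Hoffman, The first cohomology group and generation of simple groups, in *Groups and Geometries (Siena, 1996)*, Birkhäuser, 1998, 81–89.
13. R. Guralnick, W. Kimmerle, On the cohomology of alternating and symmetric groups and decomposition of relation modules, *J. Pure Appl. Algebra* 69 (1990), 135–140.
14. R. Guralnick, G. Malle, Products of conjugacy classes and fixed point spaces, *J. Amer. Math. Soc.* 25 (2012), 77–121.
15. R. Guralnick, T. Penttila, C. E. Praeger, J. Saxl, Linear groups with orders having certain large prime divisors, *Proc. London Math. Soc.* (3) 78 (1999), 167–214.
16. G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Math. 682, Springer, 1978.
17. P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge Univ. Press, 1990.
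18. A. S. Kondrat'ev, Prime graph components of finite simple groups, *Math. USSR-Sb.* 67 (1990), 235–247.
19. A. S. Kondrat'ev, V. D. Mazurov, Recognition of alternating groups of prime degree from their element orders, *Siberian Math. J.* 41 (2000), 294–302.
20. M. W. Liebeck, G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, Amer. Math. Soc., 2012.
21. L. Carlitz, Permutations in a finite field, *Proc. Amer. Math. Soc.* 4 (1953), 538.
22. J. S. Williams, Prime graph components of finite groups, *J. Algebra* 69 (1981), 487–513.
23. R. A. Wilson, *The Finite Simple Groups*, Springer, 2009.
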